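\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\renewcommand{\P}{\mathcal P}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathcal C}
\newcommand{\TL}{\mathcal{TL}}
\newcommand{\fd}{\textup{fd}}
\newcommand{\gR}{\mathrel{\mathscr R}}
\newcommand{\gL}{\mathrel{\mathscr L}}
\newcommand{\gJ}{\mathrel{\mathscr J}}
\newcommand{\gH}{\mathrel{\mathscr H}}
\newcommand{\leJ}{\leq_{\mathscr J}}
\newcommand{\geJ}{\geq_{\mathscr J}}
\newcommand{\U}{\mathsf U}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\coker}{coker}
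\DeclareMathOperator{\id}{id}
\setlist[enumerate]{label=\textup{(\roman*)}}

\begin{document}

\title{Diagram monoids are universal for regular $*$-semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The partition, Brauer and Temperley--Lieb monoids are the standard examples of regular $*$-semigroups. We show that all other finite examples can be obtained from them. Every finite regular $*$-semigroup is a quotient of a subsemigroup of a Brauer monoid, with the involution preserved at both steps, and a Temperley--Lieb monoid suffices precisely when all subgroups are trivial. This follows from a Krohn--Rhodes theorem for regular $*$-semigroups, in which $\TL_3$ takes the place of the flip-flop. As a consequence, the Temperley--Lieb monoids generate the variety of all regular $*$-semigroups. Quotients cannot be avoided: it is undecidable whether a finite regular $*$-semigroup embeds, with its involution, in a partition monoid. We also show that the full-domain partition monoids are universal for finite right restriction monoids.
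\end{abstract}

\tableofcontents

\section{Introduction}\label{sect:intro}

Much of the theory of diagram monoids rests on unary operations. The partition monoid $\P_n$ has domain and range operations that make it an Ehresmann monoid \cite{EG}. These single out the full-domain submonoid $\P_n^\fd$, and they underlie the presentations found by Carroll, East and Fresacher \cite{CEF}. The most familiar unary operation is reflection of diagrams. Under reflection, $\P_n$, the Brauer monoid $\B_n$ and the Temperley--Lieb monoid $\TL_n$ are \emph{regular $*$-semigroups}, in the sense of Nordahl and Scheiblich \cite{NS}. This class contains all groups and inverse semigroups, and its structure theory has recently been developed with diagram monoids as the guiding examples \cite{EM,EGMR}.

Here we ask how much of the class these examples account for. Cayley's Theorem places every group inside a symmetric group, and the Wagner--Preston Theorem places every inverse semigroup inside a symmetric inverse monoid. Do diagram monoids play the same part for regular $*$-semigroups?

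If the involution is ignored, the answer is known. Every finite semigroup embeds in some $\P_n$, because $\P_n$ contains the full transformation monoid. Auinger \cite{Auinger} proved that every finite monoid divides some $\B_n$, and that every finite aperiodic monoid divides some $\TL_n$. This is the closest earlier result to ours. Its proof uses the Krohn--Rhodes Theorem \cite{KR}, whose decompositions are one-sided and do not respect involutions. The usual remedy of pairing a representation with its dual does not help, since it produces an involution that interchanges the two halves of a diagram, and this is not reflection. Identities of individual diagram monoids with involution are studied in \cite{ADV}. For representations of diagram monoids themselves by transformations and relations, see \cite{CEM,EJK}.

We answer the question with the involution included, both for division and for embedding. For division the answer is positive. It comes from a prime decomposition theorem: every finite regular $*$-semigroup is built from its own simple groups and copies of the five-element monoid $\TL_3$, by a wreath product that respects involutions. For embedding the answer is negative, and no algorithm recognises the finite regular $*$-semigroups that do embed in partition monoids.

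Section \ref{sect:prelim} contains the definitions needed for the main results, which are Theorems \ref{thm:prime}--\ref{thm:undec} in Section \ref{sect:main}. In Section \ref{sect:wreath} we realise certain Rees matrix monoids inside wreath products with $\TL_3$. Section \ref{sect:decomp} uses this to prove Theorems \ref{thm:prime} and \ref{thm:divide}, by removing the objects of a category one at a time. The language of category division is Tilson's \cite{Tilson}. Decompositions of ordinary semigroups by iterated Rees matrix constructions go back to Rhodes and Allen \cite{RA}; see also \cite{DW}. Section \ref{sect:id} treats identities. Section \ref{sect:embed} proves the undecidability theorem. As in the embedding problems of \cite{HKMST,GK}, we reduce from a word problem for groups; the new ingredient is a list of relations that forces certain partitions to have full domain. We finish in Section \ref{sect:fd} with the analogue of the division theorem for $\P_n^\fd$.

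\section{Preliminaries}\label{sect:prelim}

We fix notation for regular $*$-semigroups (Section \ref{subsect:S}), diagram monoids (Section \ref{subsect:P}) and wreath products (Section \ref{subsect:W}). For Green's relations and other standard notions, see \cite{Howie}.

\subsection{Regular $*$-semigroups}\label{subsect:S}

A \emph{regular $*$-semigroup} is a semigroup with a unary operation satisfying
\[
a^{**}=a=aa^*a \qquad\text{and}\qquad (ab)^*=b^*a^*.
\]
A prefix `$*$-' indicates that a subsemigroup or morphism respects this operation. We say that $S$ \emph{$*$-divides} $T$ if $S$ is the image of a $*$-subsemigroup of $T$ under a $*$-morphism. A finite semigroup is \emph{aperiodic} if its subgroups are trivial.

A \emph{projection} is an element $p$ with $p^2=p=p^*$. Each element $a$ is $\mathscr R$-related to the projection $aa^*$, and is $\mathscr D$-related to $a^*$. Moreover,
\begin{equation}\label{eq:RL}
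a\gR b \iff aa^*=bb^* \qquad\text{and}\qquad a\gL b\iff a^*a=b^*b.
\end{equation}
In particular, $g^*=g^{-1}$ for all $g$ in the group $\mathscr H$-class of a projection. In a finite semigroup we have $\mathscr D=\mathscr J$, and for an idempotent $e$ the elements of $eSe$ that are $\mathscr J$-related to $e$ form the group $H_e$.

\subsection{Diagram monoids}\label{subsect:P}

Let $X$ be a set, and $X'$ a disjoint copy. The elements of the \emph{partition monoid} $\P_X$ are the set partitions of $X\cup X'$, drawn with $X$ as an upper row and $X'$ as a lower row. To form $ab$, identify the lower row of $a$ with the upper row of $b$, and record which of the outer vertices are connected in the resulting \emph{product graph}. Interchanging the two rows of $a$ gives $a^*$, and $\P_X$ is a regular $*$-monoid. We write $\P_n$ when $X=\{1,\ldots,n\}$, and similarly for submonoids.

For finite $X$, the \emph{Brauer monoid} $\B_X$ consists of the partitions whose blocks all have size $2$. The \emph{Temperley--Lieb monoid} $\TL_n$ consists of the elements of $\B_n$ that can be drawn between the two rows without crossings, and it is aperiodic. Both are $*$-submonoids.

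A block is a \emph{transversal} if it meets both rows. For $a\in\P_X$, let $\U(a)$ be the set of blocks contained in $X$, and let $\dom(a)=X\setminus\bigcup\U(a)$. The equivalences on $X$ induced by the upper and lower rows are $\ker(a)$ and $\coker(a)$. We always have
\begin{equation}\label{eq:mono}
\U(a)\sub\U(ab) \qquad\text{and}\qquad \ker(a)\sub\ker(ab).
\end{equation}
A projection $p$ has the two blocks $A$ and $A'$ for each $A\in\U(p)$, and the block $A\cup A'$ for each other $\ker(p)$-class $A$. The projection with kernel $\varepsilon$ and domain $X$ is denoted $\id_\varepsilon$. These form a semilattice $\E_X$, with $\id_\varepsilon\id_\eta=\id_{\varepsilon\vee\eta}$.

\subsection{Wreath products}\label{subsect:W}

Let $M$ be a regular $*$-monoid, and $D$ a $*$-submonoid of $\B_X$. A \emph{labelling} of $d\in D$ assigns an element $\ell(x,y)\in M$ to each ordered pair for which $\{x,y\}$ is a block of $d$, subject to
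\[
\ell(y,x)=\ell(x,y)^*.
\]
The \emph{wreath product} $M\wr D$ is the set of labelled elements of $D$ (cf.~\cite{Auinger}). Each block $\{x,y\}$ of a product comes from a path from $x$ to $y$ in the product graph. We label it by the product of the labels along this path, and discard closed loops. The involution reflects a diagram together with its labels. So a transversal labelled $m$ from $x$ to $y'$ becomes one labelled $m^*$ from $y$ to $x'$. Since $mm^*m=m$, it follows that $M\wr D$ is a regular $*$-monoid.

Iterated wreath products are bracketed from the left. A finite group $G$ is always regarded as a $*$-submonoid of $\B_G$ by its right regular representation.

\section{Statement of the main results}\label{sect:main}

Our first result is the prime decomposition theorem.

\begin{thm}\label{thm:prime}
Every finite regular $*$-semigroup $S$ $*$-divides a wreath product $D_1\wr\cdots\wr D_r$ in which each $D_i$ is either $\TL_3$ or a composition factor of a maximal subgroup of $S$.
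\end{thm}

The second is the resulting Cayley theorem.

\begin{thm}\label{thm:divide}
Let $S$ be a finite regular $*$-semigroup. Then
\begin{enumerate}
\item $S$ $*$-divides $\B_n$ for some $n$,
\item $S$ $*$-divides $\TL_n$ for some $n$ if and only if $S$ is aperiodic.
\end{enumerate}
\end{thm}

So the Brauer monoids generate the pseudovariety of all finite regular $*$-semigroups, as do the partial Brauer and partition monoids. The Temperley--Lieb monoids generate the pseudovariety of aperiodic ones, as do the Motzkin and planar partition monoids. At the level of varieties this distinction disappears.

\begin{thm}\label{thm:id}
An identity in multiplication and involution holds in every $\TL_n$ if and only if it holds in every regular $*$-semigroup. Every regular $*$-semigroup, finite or not, $*$-divides $\P_X$ for some set $X$.
\end{thm}

The last result shows that division cannot be replaced by embedding.

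\begin{thm}\label{thm:undec}
There is no algorithm that decides whether a given finite regular $*$-semigroup $*$-embeds in $\P_X$ for some finite set $X$. The same is true if $X$ is allowed to be arbitrary.
\end{thm}

Theorems \ref{thm:prime} and \ref{thm:divide} are proved in Section \ref{sect:decomp}, and Theorems \ref{thm:id} and \ref{thm:undec} in Sections \ref{sect:id} and \ref{sect:embed}.

\begin{rem}\label{rem:bound}
The proof of Theorem \ref{thm:divide} is constructive, and gives $n\leq 2^{O(|S|^3)}$. By contrast, consider the finite $S$ that $*$-embed in some $\P_n$. The least such $n$ is not bounded by any computable function of $|S|$, since an exhaustive search would then contradict Theorem \ref{thm:undec}. For inverse semigroups, the Wagner--Preston Theorem gives $n\leq|S|$.
\end{rem}

\section{Wreath products and Rees matrix monoids}\label{sect:wreath}

\subsection{Basic properties}

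Clearly $M\wr D$ is a $*$-submonoid of $M_1\wr D_1$ whenever $M$ and $D$ are $*$-submonoids of $M_1$ and $D_1$. When the labels are themselves diagrams, they can be substituted for the edges.

\begin{lemma}\label{lem:cable}
There are $*$-monoid embeddings $\B_Y\wr\B_X\to\B_{Y\times X}$ and $\TL_m\wr\TL_n\to\TL_{mn}$.
\end{lemma}

\begin{proof}
Replace each vertex $x$ by the set $Y\times\{x\}$. Replace each block $\{x,y\}$ by a copy of $\ell(x,y)$, with upper row $Y\times\{x\}$ and lower row $Y\times\{y\}$. The order of $x$ and $y$ is irrelevant, as $\ell(y,x)=\ell(x,y)^*$. Copies along a path are multiplied, and copies along a closed loop do not meet the outer rows. So we have a $*$-monoid morphism.

This morphism determines the labels once the underlying diagram is known, but it can forget the underlying diagram if some label has no transversal. We therefore use the lemma only in the following form, which is all that we assert and need: \emph{$|Y|$, respectively $m$, is odd}. Then every label has a transversal, so the underlying diagram can be recovered and the morphism is injective.

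In the planar case, arrange the sets $Y\times\{x\}$ from left to right in the order of $x$. Order $Y=\{1,\ldots,m\}$ increasingly when $x$ is odd, and decreasingly when $x$ is even. Thicken the edges of the underlying diagram into disjoint bands. In an element of $\TL_n$, a transversal joins vertices of equal parity, and any other block joins vertices of opposite parity. Hence the copies of $Y$ at the two ends of a band both increase away from the same side of the band. The planar label can therefore be drawn inside the band without crossings.
\end{proof}

\begin{rem}\label{rem:cable}
To remove the parity condition in Lemma \ref{lem:cable}, place a copy of the underlying diagram to the right of the substituted one. For \emph{all} $m$ and $n$, this gives $*$-monoid embeddings
\[
\B_m\wr\B_n\to\B_{(m+1)n} \qquad\text{and}\qquad \TL_m\wr\TL_n\to\TL_{(m+1)n}.
\]
These are the embeddings used in the proof of Theorem \ref{thm:divide}.
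\end{rem}

For a finite group $G$, an element of $M\wr G$ is a pair $(\varphi,\gamma)\in M^G\times G$, where $\varphi(g)$ is the label from $g$ to $(g\gamma)'$. The operations are
\begin{equation}\label{eq:MG}
(\varphi,\gamma)(\psi,\delta)=\big(g\mapsto\varphi(g)\psi(g\gamma),\ \gamma\delta\big),
\qquad
(\varphi,\gamma)^*=\big(g\mapsto\varphi(g\gamma^{-1})^*,\ \gamma^{-1}\big).
\end{equation}

\begin{lemma}\label{lem:KK}
If $G$ is a finite group with composition factors $G_1,\ldots,G_s$, listed from the bottom of a composition series, then there is a $*$-monoid embedding $M\wr G\to M\wr G_1\wr\cdots\wr G_s$.
\end{lemma}

\begin{proof}
This is the Kaloujnine--Krasner embedding \cite{KK}. Let $K$ be a normal subgroup of $G$, and choose coset representatives to identify $G$ with $K\times G/K$. Right multiplication by $\gamma\in G$ permutes the cosets by right multiplication in $G/K$, and maps each coset to its image by a right multiplication of $K$. Keeping the labels on the edges gives a $*$-monoid embedding $M\wr G\to(M\wr K)\wr(G/K)$. Now use induction on $s$.
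\end{proof}

\subsection{Rees matrix monoids}

Let $M$ be a regular $*$-monoid, and $I$ a finite set with a distinguished element $0$. Call an $I\times I$ matrix $P=(p_{ij})$ over $M$ \emph{normal} if
\[
p_{ji}=p_{ij}^* \qquad\text{and}\qquad p_{ii}=p_{0i}=1 \qquad\text{for all $i,j\in I$.}
\]
Let $M[P]$ be the set $I\times M\times I$ with a new identity element $1$ adjoined, and with
\[
(i,m,j)(k,n,l)=(i,mp_{jk}n,l) \qquad\text{and}\qquad (i,m,j)^*=(j,m^*,i).
\]
This is a regular $*$-monoid. The next result is the reason that $\TL_3$ appears in Theorem \ref{thm:prime}.

\begin{prop}\label{prop:Rees}
If $P$ is normal, then there is a $*$-monoid embedding $M[P]\to M\wr\TL_3\wr\cdots\wr\TL_3$, with $|I|$ copies of $\TL_3$.
\end{prop}

\begin{proof}
We first compute in $N\wr\TL_3$, for any regular $*$-monoid $N$. A non-identity element of $\TL_3$ has one transversal, and one arc in each row. Consider the following labelled rows:
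\begin{itemize}
\item $\lambda$ has the arc $\{2,3\}$, labelled $1$, and the transversal ends at vertex $1$;
\item $\rho_b$, for $b\in N$, has the arc $\{1,2\}$, labelled $b$ from $1$ to $2$, and the transversal ends at vertex $3$.
\end{itemize}
Write $[\alpha,n,\beta]$ for the diagram with upper row $\alpha$, lower row $\beta$, and transversal labelled $n$ downwards. Then $[\alpha,n,\beta]^*=[\beta,n^*,\alpha]$. Following the transversal through the middle row gives
\[
[\alpha,n,\beta][\alpha_1,n_1,\beta_1]=[\alpha,\ n\langle\beta,\alpha_1\rangle n_1,\ \beta_1],
\]
where
\begin{equation}\label{eq:form}
\langle\lambda,\lambda\rangle=\langle\rho_b,\rho_c\rangle=1,\qquad
\langle\lambda,\rho_b\rangle=b,\qquad \langle\rho_b,\lambda\rangle=b^*.
\end{equation}
Thus an arc label is read only when rows of different shapes meet.

Let $I=\{0,1,\ldots,k\}$, and use induction on $k$. If $k=0$, map $1\mapsto1$ and $(0,m,0)\mapsto[\lambda,m,\lambda]$. Now let $k\geq1$, and let $N=M[Q]$, where $Q$ is obtained from $P$ by deleting row and column $k$. It suffices to embed $M[P]$ in $N\wr\TL_3$. Put
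\[
\bar k=0,\quad \alpha_k=\lambda, \qquad\text{and}\qquad \bar j=j,\quad \alpha_j=\rho_{(0,p_{kj},0)}\quad\text{for $j<k$.}
\]
Define $\theta:M[P]\to N\wr\TL_3$ by $1\mapsto1$ and
\[
(i,m,j)\mapsto[\alpha_i,(\bar i,m,\bar j),\alpha_j].
\]
This preserves the involution, and it is injective because the pair $(\alpha_i,\bar i)$ determines $i$. It preserves products provided that
\[
(\bar i,m,\bar j)\,\langle\alpha_j,\alpha_l\rangle\,(\bar l,n,\bar s)=(\bar i,mp_{jl}n,\bar s)
\]
in $N$. If $j,l<k$, or if $j=l=k$, then the middle factor is $1$, and $p_{\bar j\bar l}=p_{jl}$. If exactly one of $j,l$ equals $k$, then \eqref{eq:form} shows that the middle factor is $(0,p_{jl},0)$, and we use $p_{\bar j0}=p_{0\bar l}=1$.
\end{proof}

\section{Decomposition of finite regular $*$-semigroups}\label{sect:decomp}

Adjoining an identity creates no non-trivial subgroup. So to prove Theorems \ref{thm:prime} and \ref{thm:divide} we may fix a finite regular $*$-\emph{monoid} $S$.

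\subsection{The categories $\C_k$}

Choose projections $e_1,\ldots,e_h$, one from each $\mathscr J$-class of $S$, numbered so that
\begin{equation}\label{eq:order}
e_i\leJ e_j\implies i\leq j.
\end{equation}
Then $e_h=1$. For $0\leq k\leq h$, let $\C_k$ be the category with objects $1,\ldots,k$, in which the arrows $x\to y$ are the elements of $e_xSe_y$. An arrow is understood to carry its source and target. Composition, written from left to right, is the product of $S$. The involution takes an arrow $x\to y$ to an arrow $y\to x$.

\begin{defn}\label{defn:div}
Let $\C$ be a subcategory of $\C_h$ closed under the involution, and $M$ a regular $*$-monoid. We say that $\C$ \emph{$*$-divides} $M$ if each arrow $a$ can be assigned a non-empty set $\tau(a)\sub M$ so that:
\begin{enumerate}[label=\textsf{(D\arabic*)},leftmargin=12mm]
\item\label{D1} $\tau(a)\tau(b)\sub\tau(ab)$ whenever $ab$ is defined;
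\item\label{D2} $\tau(a)^*=\tau(a^*)$, and $1\in\tau(a)$ whenever $a$ is an identity arrow;
\item\label{D3} $\tau(a)\cap\tau(b)=\varnothing$ for distinct arrows $a,b$ with the same source and target.
\end{enumerate}
\end{defn}

Fix $1\leq k\leq h$, and regard $G=H_{e_k}$ as a group of arrows $k\to k$. Call all other arrows of $\C_k$ \emph{singular}. An \emph{isometry} is an arrow $c:i\to y$ of $\C_k$ with $i<k$ and $cc^*=e_i$.

\begin{lemma}\label{lem:factor}
An arrow of $\C_k$ is singular if and only if it factors through an object $i<k$. In this case it equals $b^*c$ for some isometries $b,c$ with a common source.
\end{lemma}

\begin{proof}
By \eqref{eq:order}, no element of $G$ factors through an object $i<k$. Now let $a:x\to y$ be singular, with $a\gJ e_i$. Then $i\leq x,y$. If $i=k$, then $x=y=k$ and $a\in G$. So $i<k$.

Choose $c\in S$ with $e_i\gR c\gL a$. Then $c\in e_iSe_y$, and \eqref{eq:RL} gives $cc^*=e_i$ and $c^*c=a^*a$. For $b=ca^*\in e_iSe_x$ we obtain
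\[
bb^*=ca^*ac^*=cc^*cc^*=e_i \qquad\text{and}\qquad b^*c=ac^*c=aa^*a=a. \qedhere
\]
\end{proof}

In particular, a product with a singular factor is singular. So the singular arrows and the identity arrow at $k$ form a subcategory $\C_k^\flat$, closed under the involution. We pass from $\C_{k-1}$ to $\C_k$ by way of $\C_k^\flat$.

\subsection{Adding an object}

\begin{lemma}\label{lem:step1}
If $\C_{k-1}$ $*$-divides $M$, then $\C_k^\flat$ $*$-divides $M[P]$ for some normal matrix $P$.
\end{lemma}

\begin{proof}
Let $\tau$ be as in Definition \ref{defn:div}, and let $I$ consist of the isometries and a new symbol $0$. If $b,c$ are isometries with the same target, then $cb^*$ is an arrow of $\C_{k-1}$, and we choose
\[
p_{cb}\in\tau(cb^*).
\]
Since $cc^*$ is an identity arrow, \ref{D2} allows us to do this with $p_{cc}=1$ and $p_{bc}=p_{cb}^*$. Let all other entries of $P$ be $1$. Then $P$ is normal.

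For an arrow $a$ of $\C_k^\flat$, let $\sigma(a)$ consist of the triples $(b,m,c)$ such that $b,c$ are isometries and
\[
a=b^*dc \quad\text{and}\quad m\in\tau(d) \qquad\text{for some arrow $d$ of $\C_{k-1}$,}
\]
together with $1$ if $a$ is an identity arrow. This set is non-empty by Lemma \ref{lem:factor}, and \ref{D2} is clear.

In a triple $(b,m,c)\in\sigma(a)$, the isometries $b$ and $c$ determine the source and target of $d$. Then $m$ determines $d$, and hence $a$. This gives \ref{D3}.

For \ref{D1}, let $a=b^*dc$ and $a_1=b_1^*d_1c_1$ be composable, and let $m\in\tau(d)$ and $m_1\in\tau(d_1)$. Then $c$ and $b_1$ have the same target, and
\[
aa_1=b^*(d\,cb_1^*\,d_1)c_1, \qquad mp_{cb_1}m_1\in\tau(d\,cb_1^*\,d_1).
\]
So $(b,m,c)(b_1,m_1,c_1)\in\sigma(aa_1)$. Products involving $1$ are immediate.
\end{proof}

\begin{lemma}\label{lem:step2}
If $\C_k^\flat$ $*$-divides $N$, then $\C_k$ $*$-divides $N\wr G$.
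\end{lemma}

\begin{proof}
Let $\sigma$ be the given assignment. For $g\in G$, put $g_k=g$, and let $g_x$ be the identity arrow at $x$ if $x<k$. For an arrow $a:x\to y$ and $g,\gamma\in G$, define
\[
a[g,\gamma]=g_x\,a\,((g\gamma)_y)^{-1}:x\to y.
\]
Whenever $ab$ is defined, we have
\begin{equation}\label{eq:twist}
a[g,\gamma]\;b[g\gamma,\delta]=(ab)[g,\gamma\delta] \qquad\text{and}\qquad a[g,\gamma]^*=a^*[g\gamma,\gamma^{-1}].
\end{equation}
Let $\tau(a)$ be the set of all $(\varphi,\gamma)\in N\wr G$ such that, for every $g\in G$, the arrow $a[g,\gamma]$ belongs to $\C_k^\flat$ and $\varphi(g)\in\sigma(a[g,\gamma])$.

This set is non-empty. If $a$ is singular then so is every $a[g,\gamma]$, and if $a\in G$ then every $a[g,a]$ is the identity arrow at $k$. Comparing \eqref{eq:twist} with \eqref{eq:MG} gives \ref{D1} and $\tau(a)^*=\tau(a^*)$. If $a$ is an identity arrow, then $a[g,1]=a$ for all $g$, so $1\in\tau(a)$. Finally, suppose $(\varphi,\gamma)\in\tau(a)\cap\tau(b)$, where $a,b:x\to y$. Then $a[1,\gamma]=b[1,\gamma]$ by \ref{D3} for $\sigma$, and so $a=b$.
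\end{proof}

\subsection{Proofs of the division theorems}

\begin{proof}[\bf Proof of Theorem \ref{thm:prime}]
The empty category $\C_0$ $*$-divides the trivial monoid $M_0$. By Lemmas \ref{lem:step1} and \ref{lem:step2}, each $\C_k$ then $*$-divides a monoid of the form
\[
M_k=M_{k-1}[P_k]\wr H_{e_k},
\]
with $P_k$ normal. By Proposition \ref{prop:Rees}, Lemma \ref{lem:KK} and induction, $M_h$ $*$-embeds in a wreath product of the stated kind.

Let $\tau$ be the assignment for $\C_h$. The arrows $h\to h$ are the elements of $S$. By \ref{D1} and \ref{D2}, the union of their sets $\tau(a)$ is a $*$-submonoid of $M_h$. By \ref{D3}, sending each element of $\tau(a)$ to $a$ is well defined. This map is a $*$-morphism onto $S$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:divide}]
By Remark \ref{rem:cable}, the wreath product in Theorem \ref{thm:prime} $*$-embeds in a Brauer monoid. If $S$ is aperiodic, then all of its factors are $\TL_3$, so it $*$-embeds in a Temperley--Lieb monoid. Conversely, every divisor of a finite aperiodic monoid is aperiodic.
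\end{proof}

An isometry is determined by its target and its underlying element of $S$. So each $P_k$ has at most $1+h|S|$ rows. Since $h\leq|S|$, there are $O(|S|^3)$ factors $\TL_3$ in all, and the orders of the group factors have product at most $|S|^{|S|}$. This gives the bound in Remark \ref{rem:bound}.

\section{Identities}\label{sect:id}

We will deduce Theorem \ref{thm:id} by separating the elements of a free regular $*$-monoid in finite aperiodic quotients.

Let $A$ be a set, with a disjoint copy $\{a^*:a\in A\}$, and consider words over their union, with the obvious involution. A \emph{reduction} replaces a factor $yy^*y$, with $y$ non-empty, by $y$. The free regular $*$-monoid $F$ on $A$ is the quotient of the free monoid by the congruence $\sim$ that the reductions generate. We use the following known solution of its word problem.

\begin{thm}[Pol\'ak \cite{Polak}; cf.~\cite{AR}]\label{thm:Polak}
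Reduction is confluent: each $\sim$-class contains a unique irreducible word, to which every word in the class reduces.
\end{thm}

The \emph{path} of a word $w=a_1\cdots a_n$ has vertices $0,\ldots,n$. The step from $i-1$ to $i$ is labelled $a_i$, and the reverse step is labelled $a_i^*$. A \emph{run} of a walk on this path is a maximal sequence of consecutive steps in one direction.

Suppose a run has a neighbour on each side, and is no longer than either. Then the walk contains a zigzag, and removing it applies a reduction to the label. If there is no such run, then the run lengths strictly decrease from the first run that is no longer than its predecessor. So each length occurs at most twice. We record three consequences.
\begin{enumerate}[label=\textsf{(W\arabic*)},leftmargin=13mm]
\item\label{W1} Only finitely many walks on the path of $w$ have irreducible labels.
\item\label{W2} The label of a walk from $0$ to $n$ reduces to $w$, and is reducible unless the walk goes straight from $0$ to $n$.
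\item\label{W3} If $w$ is irreducible and $v\sim w$, then $v$ labels a walk from $0$ to $n$.
\end{enumerate}
For \ref{W2}, a walk from $0$ to $n$ that is not straight has at least three runs. The second is no longer than the first, and the penultimate is no longer than the last. So there is a zigzag to remove. For \ref{W3}, apply Theorem \ref{thm:Polak} and undo the reductions one at a time.

\begin{lemma}\label{lem:residual}
Any two distinct elements of $F$ are separated by a $*$-morphism onto a finite aperiodic regular $*$-monoid.
\end{lemma}

\begin{proof}
Green's relations are taken in $F$. If $v,w$ are irreducible and $v\geJ w$, then $v$ labels a walk on the path of $w$, by \ref{W3}. So by \ref{W1} only finitely many elements are $\mathscr J$-above a given one.

Next let $w$ be a shortest word in a $\mathscr J$-class, of length $n$. We claim that its $\mathscr H$-class is trivial. This is clear if $n=0$, so let $n\geq1$.

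A walk on the path of $w$ whose label $u$ satisfies $u\gJ w$ must visit both $0$ and $n$. Otherwise it lies on the path of a proper factor $w_1$, and extends to a walk from one end of that path to the other. Then $u\geJ w_1\geJ w$ by \ref{W2}, contradicting the choice of $w$.

Now let $v$ be irreducible, with $v\gH w$. Since $v\gL w$, \ref{W3} shows that $v$ labels a walk ending at $n$. This walk visits $0$, so $w$ is a suffix of $v$, by \ref{W2}. Since $v\gR w$, the word $v$ also labels a walk starting at $0$. The last $n$ steps of this second walk have label $w$, so they go straight from one end of the path to the other. If they end at $0$, then $w=w^*$ as words. No letter is fixed by the involution, so $w=yy^*$ for a shorter word $y\gJ w$, a contradiction. Hence the walk ends at $n$, and $v=w$ by \ref{W2}. This proves the claim.

Given two elements of $F$, collapse to zero all the elements that are $\mathscr J$-above neither of them. The result is a finite $*$-quotient that separates them. Green's relations on the surviving elements are unchanged. By the claim and $\mathscr D=\mathscr J$, all $\mathscr H$-classes of the quotient are trivial.
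\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:id}]
Suppose $u\not\sim v$. By Lemma \ref{lem:residual}, the identity $u=v$ fails in a finite aperiodic regular $*$-monoid. By Theorem \ref{thm:divide}, it fails in some $\TL_n$. This proves the first assertion.

It also shows that $*$-morphisms to Temperley--Lieb monoids separate the elements of $F$. So $F$ $*$-embeds in a direct product of such monoids. Taking disjoint unions of diagrams, this product $*$-embeds in some $\P_X$. Every regular $*$-semigroup $*$-divides $F$ for a suitable set $A$.
\end{proof}

\section{Embeddings in partition monoids}\label{sect:embed}

This section proves Theorem \ref{thm:undec}. We encode permutations in the kernels of partitions that have no transversals. Multiplying two such partitions does not compose the permutations, so the resulting semigroup has a size independent of the group involved. The main work is to recover a group from an \emph{arbitrary} embedding. Section \ref{subsect:proj} gives the tools for this, Section \ref{subsect:rels} lists the relations used, and Section \ref{subsect:red} completes the proof. The set $X$ may be infinite throughout.

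\subsection{Commuting projections}\label{subsect:proj}

Call $A\sub X$ \emph{invariant} under $a\in\P_X$ if $A\cup A'$ is a union of blocks of $a$. On the partitions that leave $A$ invariant, restriction to $A\cup A'$ is a $*$-morphism to $\P_A$.

\begin{lemma}\label{lem:comm}
Let $p,q,r\in\P_X$ be projections, with $q$ and $r$ commuting with $p$.
\begin{enumerate}
\item\label{c1} Each $A\in\U(p)$ is invariant under $q$, and either $A\in\U(q)$ or $A\sub\dom(q)$.
\item\label{c2} We have $\U(pq)=\U(p)\cup\U(q)$ and $\ker(pq)=\ker(p)\vee\ker(q)$.
\item\label{c3} If $rqr=r$, then $\U(p)\cap\U(q)\sub\U(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). By \eqref{eq:mono} and $pq=qp$, every member of $\U(p)\cup\U(q)$ is a $\ker(pq)$-class, and $\ker(q)\sub\ker(pq)$. So $A$ is a union of $\ker(q)$-classes, and each member of $\U(q)$ is equal to $A$ or disjoint from it.

(ii). By (i), $X$ is the disjoint union of the members of $\U(p)\cup\U(q)$ and the set $Y=\dom(p)\cap\dom(q)$. All of these are invariant under $p$ and $q$, and the restrictions of $p$ and $q$ to $Y$ lie in $\E_Y$. Both formulae hold on each part.

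(iii). Let $A\in\U(p)\cap\U(q)$. It is invariant under $q$ and $r$. The restriction of $q$ to $A$ has no transversals, so neither does that of $r=rqr$. Now apply (i).
\end{proof}

For a projection $f$, let $Y$ be the set of $\ker(f)$-classes contained in $\dom(f)$. Every element of $f\P_Xf$ contains the non-transversals of $f$. Deleting these, and contracting each member of $Y$ to a point in both rows, gives a $*$-isomorphism
\begin{equation}\label{eq:local}
f\P_Xf\cong\P_Y.
\end{equation}

\subsection{Relations that force full domain}\label{subsect:rels}

Consider projections $u_i$, $c_i$ and $e_{ij}=e_{ji}$, for distinct $i,j\in\{1,\ldots,5\}$. We impose the following relations, in which $i,j,k$ are distinct:
\begin{align}
\label{R1} &\text{all of the elements $c_i$ and $e_{ij}$ commute with one another,}\\
\label{R2} &\text{$u_i$ commutes with $u_j$, $c_j$ and $e_{jk}$,}\\
\label{R3} &u_ie_{ij}u_i=u_i \quad\text{and}\quad e_{ij}u_ie_{ij}=e_{ij},\\
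\label{R4} &e_{ij}e_{jk}=e_{jk}e_{ki} \quad\text{and}\quad c_ie_{ij}=c_je_{ij}.
\end{align}
The relations among the $e_{ij}$ are those of FitzGerald's presentation for $\E_5$ \cite{FitzGerald}, which is also used in \cite{CEF}.

Put $f=u_4c_5$. This is a projection, and it commutes with $u_i$, $c_i$ and $e_{ij}$ for $i,j\leq3$.

\begin{lemma}\label{lem:rigid}
Suppose \eqref{R1}--\eqref{R4} hold in $\P_X$, and identify $f\P_Xf$ with $\P_Y$ by \eqref{eq:local}. Then for distinct $i,j\leq3$:
\begin{enumerate}
\item $c_if$ and $e_{ij}f$ belong to $\E_Y$;
\item $u_if$ has trivial kernel, and the three sets $Y_i=Y\setminus\dom(u_if)$ are pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z=\U(u_1)\cap\cdots\cap\U(u_5)$, and let $i,j,k\leq5$ be distinct. Two applications of Lemma \ref{lem:comm}\ref{c3}, with $p=u_i$, give
\[
\U(u_i)\cap\U(u_j)\sub\U(u_i)\cap\U(e_{jk})\sub\U(u_k).
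\]
As $k$ is arbitrary,
\begin{equation}\label{eq:Z}
\U(u_i)\cap\U(u_j)=Z.
\end{equation}

Next let $A\in\U(e_{ij})$. By \eqref{R4} and Lemma \ref{lem:comm}\ref{c2}, $A$ belongs to $\U(e_{jk})$ or to $\U(e_{ki})$. In either case Lemma \ref{lem:comm}\ref{c3}, with $p=e_{ij}$, gives $A\in\U(u_k)$. There are three choices for $k$, so \eqref{eq:Z} gives $\U(e_{ij})\sub Z$. For $i\leq3$ we then have
\[
\U(c_i)\sub\U(c_ie_{i5})=\U(c_5)\cup\U(e_{i5})\sub\U(c_5)\cup Z\sub\U(f).
\]
So $\U(c_if)=\U(e_{ij}f)=\U(f)$ for $i,j\leq3$, which proves (i). The sets $Y_i$ are disjoint by \eqref{eq:Z}, since $Z\sub\U(f)$ and distinct members of $\U(u_i)\cup\U(u_j)$ are disjoint.

It remains to show that $\ker(u_i)\sub\ker(u_4)$ for $i\leq3$, as then $\ker(u_if)=\ker(f)$. Let $(x,y)\in\ker(u_i)$. If $x$ or $y$ lies in some $A\in\U(u_4)$, then both do, by Lemma \ref{lem:comm}\ref{c1}. Otherwise $x,y\in\dom(u_4)$. This is contained in $\dom(e_{i4})$, since $\U(e_{i4})\sub Z$. Hence
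\[
(x,y)\in\ker(u_4e_{i4}u_i)\sub\ker(u_4e_{i4}u_ie_{i4}u_4)=\ker(u_4),
\]
by \eqref{R3}.
\end{proof}

\subsection{The reduction}\label{subsect:red}

A \emph{system} consists of a finite set $A$, elements $\iota,a_0\in A$, and a set $T\sub A^3$ that contains $(a,\iota,a)$ and $(\iota,a,a)$ for all $a\in A$. We write the members of $T$ as $t=(t_{12},t_{23},t_{13})$. A \emph{solution} in a group $G$ is a map $A\to G:a\mapsto\bar a$ such that
\[
\bar t_{12}\,\bar t_{23}=\bar t_{13}\quad\text{for all $t\in T$,}\qquad\text{and}\qquad \bar a_0\neq1.
\]

Given a finite group presentation and a word, it is undecidable whether the word is non-trivial in the presented group (Novikov and Boone; see \cite[Chapter 12]{Rotman}). It is also undecidable whether the word is non-trivial in some finite quotient (Slobodskoi \cite{Slobodskoi}). Introducing symbols for the identity, for inverses, and for prefixes of the given words turns such data into a system. So it is undecidable whether a system has a solution in a group, and also whether it has one in a finite group.

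Fix a system, and put $o=(\iota,\iota,\iota)$ and $r=(a_0,\iota,a_0)$. A \emph{marking} of a regular $*$-semigroup is a choice of projections $u_i$, $c_i$, $e_{ij}$ satisfying \eqref{R1}--\eqref{R4}, and of projections $q_t$ ($t\in T$) with $q_r\neq q_o$, such that
\begin{align}
\label{Q1} q_tf&=q_t=q_tq_sq_t,\\
\label{Q2} q_tu_iu_j&=q_tu_1u_2u_3,\\
\label{Q3} q_oe_{ij}&=q_o,\\
\label{Q4} c_kq_sc_k&=c_kq_tc_k,\\
\label{Q5} u_kq_su_k&=u_kq_tu_k \qquad\text{if $s_{ij}=t_{ij}$,}
\end{align}
for all $s,t\in T$ and all $\{i,j,k\}=\{1,2,3\}$ with $i<j$. Let $\beta=2^{200}+(2^{200}|T|)^2$.

\begin{lemma}\label{lem:model}
If the system has a solution in $G$, and if $X=\{1,\ldots,5\}\times G$, then $\P_X$ has a $*$-subsemigroup of size at most $\beta$ that admits a marking.
\end{lemma}

\begin{proof}
Write $X_i=\{i\}\times G$, and define projections as follows:
\begin{itemize}
\item $u_i$ has trivial kernel and domain $X\setminus X_i$;
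\item $c_i\in\E_X$ has the class $X_i$, and its other classes are singletons;
\item $e_{ij}\in\E_X$ has the classes $\{(i,g),(j,g)\}$ for $g\in G$, and its other classes are singletons;
\item $q_t$ has no transversals, and its kernel classes are $X_5$, the singletons of $X_4$, and the sets $\{(1,g),(2,g\bar t_{12}),(3,g\bar t_{13})\}$ for $g\in G$.
\end{itemize}
Relations \eqref{R1}--\eqref{R4} and \eqref{Q1}--\eqref{Q3} follow directly from these descriptions. Both sides of \eqref{Q4} have $X_1\cup X_2\cup X_3$ as a class. On $X_i\cup X_j$, the kernel of $u_kq_tu_k$ pairs $(i,g)$ with $(j,g\bar t_{ij})$, which gives \eqref{Q5}. Since $\bar\iota=1\neq\bar a_0$, we have $q_r\neq q_o$.

Let $M$ be the monoid generated by the $u_i$, $c_i$ and $e_{ij}$. Its elements, viewed as equivalences on $X\cup X'$, are preserved by the symmetric group of the set $G$, acting on second coordinates. This action has at most $200$ orbits on ordered pairs, so $|M|\leq2^{200}$.

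A product involving some $q_t$ has no transversals, so it is determined by its kernel and cokernel. These have the form $\ker(aq_s)$ and $\coker(q_tb)$, with $a,b\in M$ and $s,t\in T$. So the subsemigroup generated by all the chosen projections has size at most $\beta$.
\end{proof}

\begin{lemma}\label{lem:recover}
If $\P_X$ admits a marking, then the system has a solution in the symmetric group of a set of size at most $|X|$.
\end{lemma}

\begin{proof}
By \eqref{Q1}, each $q_t$ lies in $f\P_Xf$. Multiply the projections with subscripts at most $3$ by $f$, keep their names, and work in $\P_Y$ as in Lemma \ref{lem:rigid}. The relations among these elements and the $q_t$ still hold. Put $Y_0=Y\setminus(Y_1\cup Y_2\cup Y_3)$ and $\varepsilon_t=\ker(q_t)$. Throughout, $\{i,j,k\}=\{1,2,3\}$.

We first show that
\begin{equation}\label{eq:triples}
\text{each $\varepsilon_t$-class lies in $Y_0$, or consists of one point from each of $Y_1,Y_2,Y_3$.}
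\end{equation}
Let $y\in Y_k$. Comparing cokernels in \eqref{Q2} shows that $y$ is the only point of its $\varepsilon_t$-class outside $Y_i\cup Y_j$. So it suffices to show that this class meets $Y_i$.

Suppose first that $t=o$. Since $e_{ki}$ has full domain and $e_{ki}u_ke_{ki}=e_{ki}$, the $\ker(e_{ki})$-class of $y$ contains a point $z\notin Y_k$. By \eqref{Q3} we have $(y,z)\in\varepsilon_o$, so $z\in Y_i\cup Y_j$. Since $e_{ki}$ commutes with $u_j$, each point of $Y_j$ is a singleton class of $\ker(e_{ki})$, by Lemma \ref{lem:comm}\ref{c1}. So $z\in Y_i$.

Now let $t$ be arbitrary. Since $c_i\in\E_Y$, comparing cokernels in \eqref{Q4} gives
\[
\varepsilon_t\vee\ker(c_i)=\varepsilon_o\vee\ker(c_i).
\]
Suppose the $\varepsilon_t$-class of $y$ missed $Y_i$. It would then lie in $Y_j\cup Y_k$, whose points are singleton classes of $\ker(c_i)$, again by Lemma \ref{lem:comm}\ref{c1}. So it would be a class of the displayed join, and would contain $z$. This contradiction proves \eqref{eq:triples}.

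Use $\varepsilon_o$ to identify $Y_1,Y_2,Y_3$ with a single set $\Omega$. For $i<j$, the bijection $Y_i\to Y_j$ given by $\varepsilon_t$ becomes a permutation of $\Omega$. If $s_{ij}=t_{ij}$, then \eqref{Q5} shows that $\varepsilon_s$ and $\varepsilon_t$ agree on $Y\setminus Y_k$. So this permutation depends only on $t_{ij}$, and we denote it by $\pi_{ij}(t_{ij})$. By construction and \eqref{eq:triples},
\[
\pi_{ij}(\iota)=1 \qquad\text{and}\qquad \pi_{12}(t_{12})\,\pi_{23}(t_{23})=\pi_{13}(t_{13}) \quad\text{for all $t\in T$.}
\]
Taking $t=(a,\iota,a)$ and $t=(\iota,a,a)$ gives $\pi_{12}(a)=\pi_{13}(a)=\pi_{23}(a)$. Call this permutation $\bar a$.

It remains to check that $\bar a_0\neq1$. If $\bar a_0=1$, then $\varepsilon_r$ and $\varepsilon_o$ agree outside $Y_0$. They also agree on $Y_0$, since $r_{23}=o_{23}$. Projections with equal kernels commute, so \eqref{Q1} gives $q_r=q_rq_o=q_o$, contrary to the definition of a marking.
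\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:undec}]
Given a system, we can list, up to isomorphism, the regular $*$-semigroups of size at most $\beta$ that admit a marking. By Lemmas \ref{lem:model} and \ref{lem:recover}, the system has a solution in a finite group if and only if a semigroup on this list $*$-embeds in $\P_X$ for some finite $X$. The same holds with both occurrences of `finite' removed. So an algorithm for either embedding problem would decide the corresponding problem for systems.
\end{proof}

\section{The full-domain partition monoid}\label{sect:fd}

The monoid $\P_X^\fd=\{a\in\P_X:\dom(a)=X\}$ is not closed under reflection when $|X|\geq2$. It is closed under the operation $R(a)=\id_{\coker(a)}$, which makes it a \emph{right restriction} monoid \cite{EG}. This means that
\[
aR(a)=a,\qquad R(a)R(b)=R(b)R(a)=R(aR(b)),\qquad R(a)b=bR(ab).
\]
In any such monoid $M$, the set $E=R(M)$ is a semilattice whose elements are fixed by $R$, and $R(ab)=R(R(a)b)\leq R(b)$.

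Theorem \ref{thm:divide} has an analogue for this structure. It is much easier to prove, because $\P_X^\fd$ is the product of the full transformation monoid $\T_X$ and the semilattice $\E_X$ \cite{CEF}. The argument is a version of the construction of proper covers that goes back to Fountain \cite{Fountain}.

\begin{prop}
Every finite right restriction monoid $M$ is the image, under a morphism preserving $R$, of a submonoid of $\P_n^\fd$ closed under $R$, for some $n\leq3|M|$.
\end{prop}

\begin{proof}
The rule $p^a=R(pa)$ defines a right action of $M$ on $E$, with $pa=ap^a$. Let $X$ be the disjoint union of $M$ and $E\times\{0,1\}$. For $a\in M$, let $t_a\in\T_X$ map $m\mapsto ma$ and $(p,i)\mapsto(p^a,i)$. For $V\sub E$, let $e_V\in\E_X$ join $(p,0)$ to $(p,1)$ for each $p\in V$, and let $\pi_V\in E$ be the product of the members of $V$. Then
\[
t_ae_V\cdot t_be_W=t_{ab}e_{V^b\cup W} \qquad\text{and}\qquad a\pi_V\cdot b\pi_W=ab\,\pi_{V^b\cup W}.
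\]
The partition $t_ae_V$ determines $a$ and $V$, so $t_ae_V\mapsto a\pi_V$ is a well-defined morphism.

Let $N$ be the set of all $t_ae_V$ with $\pi_V\leq R(a)$. If $t_ae_V,t_be_W\in N$, then
\[
\pi_{V^b}\pi_W\leq R(b)\pi_{V^b}=R(\pi_Vb)\leq R(R(a)b)=R(ab).
\]
So $N$ is a submonoid. For $t_ae_V\in N$ we have $R(t_ae_V)=t_1e_V\in N$ and $R(a\pi_V)=\pi_V$. Thus $N$ is closed under $R$, and the morphism preserves $R$ on $N$. Taking $V=\{R(a)\}$ shows that it maps $N$ onto $M$.
\end{proof}

\end{document}
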